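\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[H\"older continuity by Gaussian monotonicity]{H\"older continuity for Keller--Segel--fluid equations of porous medium type via Gaussian monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung, Hwang, Kang and Kim proved that bounded solutions of a porous medium equation with drift are H\"older continuous. They used this to construct H\"older continuous solutions of a Keller--Segel--Stokes system in three dimensions. We give short proofs of both results. The first rests on one monotonicity formula, weighted by a Gaussian whose variance is adapted to the solution. It needs no De Giorgi iteration, logarithmic estimate or isoperimetric lemma. The second rests on one space-time estimate for the oxygen gradient, which also enlarges their range of exponents.
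\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{KS}
\left\{\begin{aligned}
&n_t-\Delta n^{1+\alpha}+u\cdot\nabla n=-\nabla\cdot(\chi(c)n^q\nabla c),\\
&c_t-\Delta c+u\cdot\nabla c=-\kappa(c)n,\\
&u_t-\Delta u+\nabla\Pi=-n\nabla\phi,\qquad \nabla\cdot u=0
\end{aligned}\right.
\end{equation}
in $Q_T=\R^3\times(0,T)$, with $\alpha>0$ and $q\ge1$. It is a degenerate version of the model of Tuval et al.\ \cite{Tu}, in which bacteria of density $n$ consume oxygen of concentration $c$ in a fluid of velocity $u$. Chung, Hwang, Kang and Kim \cite{CHKK} constructed global H\"older continuous solutions of \eqref{KS}. The core of their work is a regularity theorem for a scalar equation. Our aim is to prove that theorem, and its application to \eqref{KS}, by simpler means.

Let $\Omega\subset\R^d$ be open, $d\ge2$, and $\Omega_T=\Omega\times(0,T]$. The scalar equation is
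\begin{equation}\label{PM}
n_t=\Delta n^{1+\alpha}+\nabla\cdot F\quad\text{in }\Omega_T,\qquad\alpha\ge0,
\end{equation}
where
\begin{equation}\label{F}
F\in L^{p_2}(0,T;L^{p_1}(\Omega)),\qquad p_1,p_2\in(2,\infty],\qquad
\vartheta:=1-\frac d{p_1}-\frac2{p_2}>0.
\end{equation}
The equation in \cite{CHKK} is the case $F=Bn$. There $B$ satisfies \eqref{F} with $p_i=2\hat q_i$, and there is a further condition on $\nabla B$, which we do not need. If \eqref{F} holds only locally, one first shrinks $\Omega_T$.

For $F=0$, H\"older continuity goes back to Caffarelli and Friedman \cite{CF} and to DiBenedetto and Friedman \cite{DF}. Forcing terms were treated by Mizuno \cite{Mi}. Drifts with no condition on $\nabla B$ were treated by Kim and Zhang \cite{KZ}, Hwang and Zhang \cite{HZ} and Black \cite{Bl}. Theorem~\ref{T1} below is thus essentially known, and our contribution is its proof. The proofs in \cite{CHKK,Mi,HZ,Bl} follow De Giorgi's scheme: one propagates measure information in time, shrinks a level set, and reaches pointwise bounds by iterating over levels. Streamlined versions of this scheme, such as \cite{Li,BDL}, keep these steps.

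\begin{definition}
A bounded function $n\ge0$ is a weak solution of \eqref{PM} if $n\in C((0,T];L^2_{\rm loc}(\Omega))$, $n^{1+\alpha}\in L^2_{\rm loc}((0,T];W^{1,2}_{\rm loc}(\Omega))$, and \eqref{PM} holds in distributions.
\end{definition}

This includes the bounded nonnegative solutions of \cite{CHKK}, since $n^{1+\alpha}$ is a Lipschitz function of $n^{1+\alpha/2}$ on bounded ranges.

Suppose that $0\le\mu_-\le n\le\mu_+$ and $\omega:=\mu_+-\mu_->0$. For $\Omega_T'\subset\Omega_T$, let $\operatorname{dist}_p(\Omega_T';\partial_p\Omega_T)$ be the infimum of $\max\{|x-y|_\infty,\omega^{\alpha/2}|t-s|^{1/2}\}$ over $(x,t)\in\Omega_T'$ and $(y,s)$ in the parabolic boundary $\partial_p\Omega_T$ with $s\le t$.

\begin{theorem}[H\"older continuity]\label{T1}
Let $\alpha\ge0$ and let $n$ be a weak solution of \eqref{PM} under \eqref{F}. Then $n$ has a continuous representative. If $\rho:=\operatorname{dist}_p(\Omega_T';\partial_p\Omega_T)>0$, then for all $(x_1,t_1),(x_2,t_2)\in\Omega_T'$,
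\begin{equation}\label{Hol}
|n(x_1,t_1)-n(x_2,t_2)|\le\gamma\,\omega\left(\frac{|x_1-x_2|+\omega^{\alpha/2}|t_1-t_2|^{1/2}}{\rho}\right)^{\beta}.
\end{equation}
Here
\[
\gamma=C\Big(\frac{\mu_+}{\omega}\Big)^{\alpha/2}(1+\Lambda),\qquad
\Lambda=\frac{\rho^{\vartheta}\norm F_{p_1,p_2}}{\omega\,\mu_+^{\alpha(1-1/p_2)}},
\]
and $\beta\in(0,1)$ and $C$ depend only on $d,\alpha,p_1,p_2$.
\end{theorem}

\begin{remark}
Taking $F=Bn$, with $\mu_\pm$ the essential supremum and infimum of $n$, gives \cite[Theorem 1.2]{CHKK}. That statement does not list $\mu_+$ and $\omega$ among the arguments of $\gamma$, but some such dependence is unavoidable. Indeed, $n=1+h\sin(t/h)$ is a solution in the unit cylinder with $B=n^{-1}\cos(t/h)\,x_1e_1$, and $|B|,|\nabla B|\le2$ for $h\le\frac12$. Applying \eqref{Hol} at consecutive extrema of $n$ forces $\gamma\ge C^{-1}h^{-\beta/2}$.
\end{remark}

The idea of the proof is as follows. For the heat equation, the integral of a convex function of the solution against the backward heat kernel is monotone in time. For \eqref{PM}, we let the kernel spread with the diffusivity found at the current Gaussian mean of a truncation of the solution. The defect in monotonicity is then quadratic in the deviation from that mean, with a small coefficient. The Gaussian Poincar\'e inequality absorbs it into the dissipation. Letting the kernel concentrate gives a pointwise bound at once. The argument uses that the diffusivity is a function of $n$, and does not apply to measurable coefficients.

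Gaussian weights and the Gaussian Poincar\'e inequality appear in the work of Nash \cite{Na,FS}. Monotonicity formulas with backward heat kernels are familiar from Struwe \cite{St}. Tilli \cite{Ti} replaced De Giorgi's iteration by a differential inequality for elliptic equations. The rescaling in Section~\ref{S3} is the intrinsic scaling of \cite{DF}, tied to the local maximum as in \cite{Mi}. We have not found the adapted variance, or Proposition~\ref{mono}, in the literature.

We now turn to \eqref{KS}.

\begin{definition}
A triple $(n,c,u)$ with $n,c\ge0$ is a weak solution of \eqref{KS} if it solves the Cauchy problem in distributions and
\begin{gather*}
n(1+|x|+|\log n|)\in L^\infty_tL^1_x,\qquad \nabla n^{\frac{1+\alpha}2},\ \nabla u\in L^2(Q_T),\\
u\in L^\infty_tL^2_x,\qquad c\in L^\infty(Q_T)\cap L^\infty_tH^1_x\cap L^2_tH^2_x.
\end{gather*}
It is a H\"older continuous solution if, in addition, $n,c_t,u_t,\nabla^2c,\nabla^2u$ are H\"older continuous on $\R^3\times[\tau,T]$ for every $\tau>0$.
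\end{definition}

We use two hypotheses on the coefficients.
\begin{itemize}
\item[$(P_1)$] $\chi$ is locally Lipschitz; $\kappa\ge0$ is locally H\"older continuous with $\kappa(0)=0$; $\nabla\phi$ is bounded and H\"older continuous.
\item[$(P_2)$] $\kappa$ is locally Lipschitz and $\kappa'\ge\kappa_0>0$.
\end{itemize}

The case $q=1$ has been studied extensively. In $\R^3$, Chung and Kang \cite{CK} obtained bounded solutions for $\alpha>\frac16$, and for $\alpha>\frac18$ under $(P_2)$. For bounded domains see Winkler \cite{W1,W2}, and Jin \cite{Ji}, who treats all $\alpha>0$ when $\chi$ is constant and $\kappa(c)=c$. For general $q$ we prove the following.

\begin{theorem}[H\"older continuous solutions]\label{T2}
Let $q\ge1$ and $T<\infty$, and assume $(P_1)$. Let $n_0,c_0\ge0$ and $\nabla\cdot u_0=0$, with $(1+|x|)n_0\in L^1$, $n_0\in L^\infty$, and $c_0,u_0\in W^{1,m}$ for all $2\le m<\infty$. Suppose that either
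\begin{itemize}
\item[(i)] $\alpha>q-\frac56$, or
\item[(ii)] $(P_2)$ holds and $\alpha>\max\{2q-2,\frac{10q-9}8\}$.
\end{itemize}
Then \eqref{KS} has a H\"older continuous solution, and $n$ is bounded.
\end{theorem}

\begin{remark}
Theorems 1.9 and 1.10 of \cite{CHKK} require, respectively,
\[
\alpha>\max\{2q-2,\tfrac{9q-8}6\},\qquad\text{or $(P_2)$ and }\ 
\alpha>\max\big\{\min\{2q-2,\tfrac{9q-8}6\},\tfrac{10q-9}8\big\}.
\]
Since $q-\frac56\le\frac{9q-8}6$, Theorem~\ref{T2} covers both ranges. We have made explicit two points that are not stated there. The final Schauder estimate needs $\kappa$ and $\nabla\phi$ to be H\"older continuous. Also, regularity cannot extend to $t=0$, because $n_0$ may be discontinuous. The results of \cite{CHKK} on weak solutions with unbounded data are neither used nor reproved here.
\end{remark}

Section~\ref{S2} collects the inequalities we need. Section~\ref{S3} derives Theorem~\ref{T1} from two alternatives, which are established in Section~\ref{S4}. Section~\ref{S5} proves Theorem~\ref{T2}. The appendix justifies a chain rule.

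\section{Preliminaries}\label{S2}

\subsection{Notation and Gaussian inequalities}
We write $K_r$ for the open ball of radius $r$ about the origin, and $\norm\cdot_{p_1,p_2}$ for the norm in \eqref{F}. Until Section~\ref{S5}, constants $C$ depend only on the \emph{data} $d,\alpha,p_1,p_2$. Put
\[
G_\sigma(x)=(4\pi\sigma)^{-d/2}e^{-|x|^2/(4\sigma)},\qquad
W_\sigma=\frac1\sigma\Big(1+\frac{|x|^2}\sigma\Big)G_\sigma .
\]
Then $\partial_\sigma G_\sigma=\Delta G_\sigma\ge-\frac d{2\sigma}G_\sigma$. For $0<\sigma\le2$,
\begin{equation}\label{tail}
G_\sigma+|\nabla G_\sigma|+|\Delta G_\sigma|\le CW_\sigma,\qquad
\int_{|x|\ge R}W_\sigma\le R^{-2}\int|x|^2W_\sigma=CR^{-2}.
\end{equation}

\begin{lemma}\label{gauss}
Let $Z\in W^{1,2}(\R^d)$, $\bar Z=\int ZG_\sigma$ and $\D=\int|\nabla Z|^2G_\sigma$. Then, for every measurable set $E$,
\[
\int(Z-\bar Z)^2W_\sigma\le C\D,\qquad
\frac1\sigma\int_E(Z-\bar Z)^2G_\sigma\le\varpi\Big(\int_EG_\sigma\Big)\D,
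\]
where $\varpi$ is nondecreasing, depends only on $d$, and $\varpi(0+)=0$.
\end{lemma}

\begin{proof}
By scaling, let $\sigma=1$, and put $f=Z-\bar Z$. The Gaussian Poincar\'e inequality \cite[\S4.1]{BGL} states that $\int f^2G_1\le2\D$. Since $xG_1=-2\nabla G_1$,
\[
\int|x|^2f^2G_1=\int(2df^2+4f\,x\cdot\nabla f)G_1\le(4d+8)\D+\frac12\int|x|^2f^2G_1 .
\]
This proves the first inequality. It also gives $\int_{E\setminus K_N}f^2G_1\le CN^{-2}\D$. On $K_N$, H\"older's inequality and the embedding $W^{1,2}\subset L^{2d/(d-1)}$ give $\int_{E\cap K_N}f^2G_1\le C_N(\int_EG_1)^{1/d}\D$. Take $\varpi(s)=\inf_N(CN^{-2}+C_Ns^{1/d})$.
\end{proof}

\subsection{Linear estimates}
The following classical facts in $\R^3$ (see \cite{LSU,Ste,Ni}) are needed only in Section~\ref{S5}. For $1\le l\le m\le\infty$ and $j=0,1$,
\[
\norm{\nabla^je^{t\Delta}w}_m\le Ct^{-\frac j2-\frac32(\frac1l-\frac1m)}\norm w_l .
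\]
The Leray projection $\mathbb P$ is bounded on $L^m$ for $1<m<\infty$, and on $L^2\cap C^\beta$ for $0<\beta<1$. If $w_t-\Delta w=f$ and $w(0)=0$, then
\begin{equation}\label{max}
\norm{w_t}_{L^m(Q_T)}+\norm{\nabla^2w}_{L^m(Q_T)}\le C\norm f_{L^m(Q_T)},\qquad1<m<\infty .
\end{equation}
For $m>5$ this also bounds H\"older norms of $w$ and $\nabla w$. If $w$ is bounded and $w_t-\Delta w$ is H\"older continuous, then $w_t$ and $\nabla^2w$ are H\"older continuous in the interior (Schauder). Finally,
\begin{equation}\label{GN}
\norm{\nabla w}_{2r}^2\le C\norm w_\infty\norm{\nabla^2w}_r,\qquad
\norm w_{L^{10/3}(Q_T)}^2\le C\Big(\sup_t\norm w_2^2+\norm{\nabla w}^2_{L^2(Q_T)}\Big).
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $R\ge1$. We call $v\in C([-1,0];L^2(K_{3R}))$ a \emph{normalized solution} if $0\le v\le1$, $\Psi(v)\in L^2(-1,0;W^{1,2}(K_{3R}))$, and
\begin{equation}\label{norm}
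v_t=\Delta\Psi(v)+\nabla\cdot F,\qquad\Psi'(s)=A(s):=(1-b+bs)^\alpha,
\end{equation}
for some $b\in(0,1]$. All we use about $A$ is that it is nondecreasing, that $0\le A\le1$, and that
\begin{equation}\label{A}
A\ge a_0:=4^{-\alpha}\quad\text{and}\quad A'\le4\alpha\qquad\text{on }[\tfrac14,1].
\end{equation}

\begin{lemma}[Two alternatives]\label{alt}
There are $R\ge1$, $\eps_0\in(0,1)$ and $\lambda\in[\frac34,1)$, depending only on the data, with the following property. Every normalized solution with $\norm F_{p_1,p_2}\le\eps_0$ satisfies
\[
v\ge\tfrac14\ \text{ a.e.\ in }Q'\qquad\text{or}\qquad v\le\lambda\ \text{ a.e.\ in }Q',
\]
where $Q'=K_1\times[-\frac12,0]$.
\end{lemma}

The proof is given in Section~\ref{S4}.

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\theta>0$ so small that
\[
3R\theta\le1,\qquad2\theta^2\le\lambda^\alpha,\qquad\theta^\vartheta\le\lambda^{1+\alpha}.
\]
Define $\beta\in(0,1)$ by $\theta^\beta=\lambda$, so that $\beta\le\vartheta$. Translate a given point of $\Omega_T'$ to the origin, and put
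\[
r_0=\frac\rho{4R}\min\{1,(\eps_0/\Lambda)^{1/\vartheta}\},\qquad r_j=\theta^jr_0,\qquad\omega_j=\lambda^j\omega .
\]
We claim that there are numbers $M_j\in[\lambda^j\mu_+,\mu_+]$ such that, with $L_j=(1+\alpha)M_j^\alpha$,
\begin{equation}\label{ind}
M_j-\omega_j\le n\le M_j\quad\text{a.e.\ in }Q_j:=K_{3Rr_j}\times[-r_j^2/L_j,0].
\end{equation}

For $j=0$ take $M_0=\mu_+$. The definition of $\rho$ ensures that $\overline{Q_0}\subset\Omega_T$. Given \eqref{ind}, the function
\[
v(x,t)=1+\frac{n(r_jx,r_j^2t/L_j)-M_j}{\omega_j}
\]
is a normalized solution with $b=\omega_j/M_j\le1$. Its forcing is $r_j(L_j\omega_j)^{-1}F(r_jx,r_j^2t/L_j)$, whose norm is at most
\[
\frac{r_j^\vartheta\norm F_{p_1,p_2}}{\omega_jL_j^{1-1/p_2}}\le\Big(\frac{\theta^\vartheta}{\lambda^{1+\alpha}}\Big)^j\Big(\frac{r_0}\rho\Big)^\vartheta\Lambda\le\eps_0 .
\]
Apply Lemma~\ref{alt}. In the first alternative put $M_{j+1}=M_j$. In the second put $M_{j+1}=M_j-(1-\lambda)\omega_j$. In both cases $M_{j+1}\ge\lambda M_j$, and
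\[
M_{j+1}-\omega_{j+1}\le n\le M_{j+1}\quad\text{a.e.\ in }K_{r_j}\times[-r_j^2/(2L_j),0].
\]
This cylinder contains $Q_{j+1}$ by the choice of $\theta$, which proves the claim.

Since $L_j\le L_0$, the essential oscillation of $n$ on $K_r\times[-r^2/L_0,0]$ is at most $\lambda^{-1}\omega(r/r_0)^\beta$ for $r\le r_0$. Such a bound holds locally uniformly in $\Omega_T$, so $n$ has a continuous representative. Now place the origin at the later of the two points in \eqref{Hol}. Then
\[
|n(x_1,t_1)-n(x_2,t_2)|\le\frac\omega\lambda\Big(\frac r{r_0}\Big)^\beta,\qquad r=|x_1-x_2|+(L_0|t_1-t_2|)^{1/2},
\]
the case $r>r_0$ being trivial. Since $\beta\le\vartheta$, we have $(\rho/r_0)^\beta\le C(1+\Lambda)$, and \eqref{Hol} follows.
\end{proof}

\section{Proofs of the two alternatives}\label{S4}

Throughout this section, $v$ is a normalized solution with $\norm F_{p_1,p_2}\le1$.

\subsection{Local energy inequality}
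We treat two cases together:
\[
\text{upper case: }I=[1-\xi,1],\ \ell=1-\xi;\qquad\text{lower case: }I=[\tfrac14,\tfrac12],\ \ell=\tfrac12 .
\]
The number $\xi\in(0,\frac12)$ will be fixed below, and the constants $C$ do not depend on it. Define the convex function $\eta$ on $[0,1]$ by
\[
\eta''=\mathbf 1_I,\qquad\eta(\ell)=\eta'(\ell)=0 .
\]
Then $\ell+\eta'(s)$ is the point of $I$ nearest to $s$, and $\frac12(\eta')^2\le\eta\le1$. In the upper case, $\eta(s)=\frac12(s-1+\xi)_+^2$. In the lower case, $\eta$ is nonincreasing, vanishes on $[\frac12,1]$, and $\eta(\frac14)=\frac1{32}$.

Put $z=\eta'(v)$. By \eqref{A}, $z$ is a Lipschitz function of $\Psi(v)$, and
\begin{equation}\label{coer}
\nabla\Psi(v)\cdot\nabla z=A(v)|\nabla z|^2\ge a_0|\nabla z|^2 .
\end{equation}
Let $\varphi\ge0$ be a $C^1$ function with compact spatial support in $K_{3R}$. Testing \eqref{norm} with $z\varphi$ (see the appendix) gives
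\begin{equation}\label{EE}
\int\eta(v)\varphi\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big[\eta(v)\varphi_t-(\nabla\Psi(v)+F)\cdot\nabla(z\varphi)\Big].
\end{equation}

\subsection{The monotonicity formula}
Fix $(x_0,t_0)\in Q'$ and $\sigma_0\in(0,1)$. In this subsection, Gaussians and balls are centered at $x_0$. Take $\zeta\in C_c^\infty(K_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ on $K_R$, and $|\nabla\zeta|+|\nabla^2\zeta|\le C$. Put $Z=\zeta z$.

Let $\sigma(t)$, for $-1\le t\le t_0$, solve
\begin{equation}\label{ode}
\sigma'(t)=-A\Big(\ell+\int Z(x,t)\,G_{\sigma(t)}\,dx\Big),\qquad\sigma(t_0)=\sigma_0 .
\end{equation}
Since $\ell+Z$ takes values in $I$, so does the argument of $A$. The right side is therefore a continuous function of $(t,\sigma)$ with values in $[-1,-a_0]$. By Peano's theorem a $C^1$ solution exists, and
\begin{equation}\label{sig}
\sigma_0+a_0(t_0-t)\le\sigma(t)\le2 .
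\end{equation}
Define the continuous function
\[
J(t)=\int\eta(v(x,t))\,\zeta^2\,G_{\sigma(t)}\,dx .
\]

\begin{proposition}\label{mono}
There are $\xi\in(0,\frac12)$, $\delta\in(0,\frac1{128})$ and $C_0$, depending only on the data, such that
\[
J(t)\le J(-1)+C_0\big(R^{-2}+\norm F_{p_1,p_2}\big).
\]
In the upper case this holds for all $t\in[-1,t_0]$. In the lower case it holds provided that $J\le\delta$ on $[-1,t]$.
\end{proposition}

\begin{proof}
At each time, write $G=G_{\sigma(t)}$, $W=W_{\sigma(t)}$, and
\[
\bar Z=\int ZG,\qquad\D=\int|\nabla Z|^2G,\qquad k=\ell+\bar Z,\qquad H(s)=\int_k^s\big(A(y)-A(k)\big)\eta'(y)\,dy .
\]

\emph{Step 1: isolating the defect.} Use \eqref{EE} with $\varphi=\zeta^2G$. By \eqref{ode}, $\varphi_t=-A(k)\zeta^2\Delta G$. Also $z\nabla\Psi(v)=\nabla\big(H(v)+A(k)\eta(v)\big)$. Hence
\begin{align*}
\int\big[\eta(v)\varphi_t-z\nabla\Psi(v)\cdot\nabla\varphi\big]
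&=\int\big[H(v)\Delta\varphi+A(k)\eta(v)(\Delta\varphi-\zeta^2\Delta G)\big]\\
&\le\int_{K_R}H(v)\Delta G+CR^{-2},
\end{align*}
because $\varphi=G$ in $K_R$, and the integrand is at most $CW$ outside $K_R$; see \eqref{tail}. Next, \eqref{coer}, Young's inequality and $\D\le2\int\varphi|\nabla z|^2+CR^{-2}$ give
\[
-\int\varphi\,(\nabla\Psi(v)+F)\cdot\nabla z\le-\frac{a_0}4\D+CR^{-2}+C\int|F|^2G .
\]
The remaining term in \eqref{EE} is $-\int zF\cdot\nabla\varphi\le C\int|F|(G+|\nabla G|)$.

By H\"older's inequality in $x$, the terms containing $F$ are together at most
\[
C\norm{F(t)}_{p_1}^2\,\sigma^{-\frac d{p_1}}+C\norm{F(t)}_{p_1}\,\sigma^{-\frac12-\frac d{2p_1}} .
\]
The condition $\vartheta>0$ says that $\frac d{p_1}<1-\frac2{p_2}$, or equivalently $\frac12+\frac d{2p_1}<1-\frac1{p_2}$. By \eqref{sig} and H\"older's inequality in $t$, the time integral of this expression is at most $C\norm F_{p_1,p_2}$. It therefore suffices to show that
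\begin{equation}\label{goal}
\int_{K_R}H(v)\Delta G\le\frac{a_0}4\D .
\end{equation}

\emph{Step 2: the defect is quadratic.} In the lower case, $J\le\delta$ implies
\begin{equation}\label{small}
\bar Z^2\le\int Z^2G\le2J\le2\delta<\tfrac1{64}.
\end{equation}
We claim that in both cases
\begin{equation}\label{H}
|H(v)|\le C(|Z|+|\bar Z|)(Z-\bar Z)^2\quad\text{in }K_R .
\end{equation}
Note that $Z=z$ in $K_R$. If $v\in I$, then $v-k=Z-\bar Z$ and $|\eta'|\le|Z|+|\bar Z|$ between $k$ and $v$, so \eqref{H} follows from \eqref{A}. If $v$ lies outside $I$ on the side of $\ell$, then $H(v)$ and $Z$ have the same values as for $v=\ell$. The only other possibility is $v<\frac14$ in the lower case. There $|H(v)|\le1$, $|Z|=\frac14$ and $|Z-\bar Z|\ge\frac18$. This proves \eqref{H}.

\emph{Step 3: absorbing the defect.} In the upper case $|Z|,|\bar Z|\le\xi$. By \eqref{H} and Lemma~\ref{gauss},
\[
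\int_{K_R}H(v)\Delta G\le C\xi\int(Z-\bar Z)^2W\le C\xi\,\D .
\]
This gives \eqref{goal} for small $\xi$.

In the lower case $H\le0$, because $A$ is nondecreasing and $\eta'\le0$. Thus $H(v)\Delta G\le\frac d{2\sigma}|H(v)|G$. Let $E=\{|Z|>\delta^{1/4}\}$. By \eqref{small}, $\int_EG\le2\delta^{1/2}$, and $|Z|+|\bar Z|\le3\delta^{1/4}$ outside $E$. By \eqref{H} and Lemma~\ref{gauss},
\[
\int_{K_R}H(v)\Delta G\le C\big(\delta^{1/4}+\varpi(2\delta^{1/2})\big)\D .
\]
This gives \eqref{goal} for small $\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{alt}}
By \eqref{sig}, the Gaussian $G$ appearing in $J(-1)$ has its center in $K_1$ and its parameter in $[a_0/2,2]$. So there are $N,g_1,g_2>0$, depending only on the data, such that
\[
\int_{|x|\ge N}G\le\frac\delta4,\qquad g_1\le G\le g_2\ \text{ on }K_N .
\]
Put $\nu=\delta/(4g_2)$. Choose $R\ge N+1$ large and $\eps_0$ small so that
\[
C_0(R^{-2}+\eps_0)\le\tfrac14\min\{\delta,\ \xi^2g_1\nu\}.
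\]
Let $S=\{x\in K_N:v(x,-1)<\frac12\}$. Observe that for every $t_0$ and a.e.\ $x_0$, we have $J(t_0)\to\eta(v(x_0,t_0))$ as $\sigma_0\to0$.

\emph{First alternative: $|S|\le\nu$.} Use the lower case. Then $J(-1)\le g_2\nu+\delta/4=\delta/2$. By Proposition~\ref{mono}, $J\le3\delta/4$ for as long as $J\le\delta$. By continuity, $J(t_0)\le\delta$. Letting $\sigma_0\to0$ gives $\eta(v)\le\delta<\eta(\frac14)$, and hence $v\ge\frac14$, a.e.\ in $Q'$.

\emph{Second alternative: $|S|>\nu$.} Use the upper case. Since $\eta(v(\cdot,-1))$ vanishes on $S$ and is at most $\xi^2/2$ elsewhere, $J(-1)\le\frac12\xi^2(1-g_1\nu)$. By Proposition~\ref{mono}, $J(t_0)\le\frac12\xi^2(1-g_1\nu/2)$. Letting $\sigma_0\to0$ gives
\[
v\le1-\xi+\xi\sqrt{1-g_1\nu/2}<1\quad\text{a.e.\ in }Q'.
\]
Take $\lambda$ to be the larger of this bound and $\frac34$. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{Approximate solutions}
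Let $0<\eps<(1+\norm{n_0}_\infty)^{-1}$. Choose a Lipschitz function $f_\eps$ with $0\le f_\eps(s)\le s_+^q$ that equals $s^q$ on $[0,\frac1{2\eps}]$ and vanishes for $s\ge\frac1\eps$. Let $\kappa_\eps$ be a piecewise linear interpolant of $\kappa$ on $[0,\norm{c_0}_\infty]$ with mesh at most $\eps$, extended by constants. Under $(P_2)$, we have $\kappa_\eps'\ge\kappa_0$ on this interval. Write $[s]=\min\{s_+,1/\eps\}$.

Given $g\in L^\infty_tL^2_x$, solve in turn, with initial values $u_0,c_0,n_0$,
\begin{equation}\label{app}
\begin{aligned}
&u_t-\Delta u=-\mathbb P([g]\nabla\phi),\\
&c_t-\Delta c+u\cdot\nabla c=-\kappa_\eps(c)[g],\\
&n_t-(1+\alpha)\nabla\cdot\big(([g]+\eps)^\alpha\nabla n\big)+u\cdot\nabla n=-\nabla\cdot\big(\chi(c)f_\eps(g)\nabla c\big).
\end{aligned}
\end{equation}
Duhamel's formula gives a bounded, divergence-free $u$. By contraction it also gives a unique $c$, which lies in $C([0,T];W^{1,m})$ for all $2\le m<\infty$. Testing with $c_-$, $(c-\norm{c_0}_\infty)_+$ and $c$ yields
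\begin{equation}\label{c}
0\le c\le\norm{c_0}_\infty,\qquad\iint|\nabla c|^2\le\norm{c_0}_2^2 .
\end{equation}
The third equation is linear and uniformly parabolic, so it has a unique solution $n\in C_tL^2_x\cap L^2_tH^1_x$. By \eqref{c}, the norm of $n$ is at most a constant $C_\eps$ independent of $g$.

Thus $g\mapsto n$ maps the ball of radius $C_\eps$ in $L^\infty_tL^2_x$ into itself. This ball is closed and convex in $L^2_{\rm loc}(\R^3\times[0,T])$. On it, $u$ and $c$ are bounded in $L^2_tH^2_x\cap H^1_tL^2_x$, and $n_t$ is bounded in $L^2_tH^{-1}_x$. By the Aubin--Lions lemma the image is relatively compact. The map is continuous, by this compactness and the uniqueness of the solutions of \eqref{app}. The Schauder--Tychonoff theorem gives a fixed point $g=n$.

At the fixed point, testing with $n_-$ and $(n-1/\eps)_+$ shows that $0\le n\le1/\eps$, so $[n]=n$. Testing with cutoffs $\zeta(x/R)$ and letting $R\to\infty$ gives $\int n(t)=\int n_0$. Here the diffusion term is $O(R^{-1/2})$ and the flux terms are $O(R^{-1})$.

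From now on, constants may depend on $T$, the coefficients, the initial data and the exponents, but not on $\eps$.

\subsection{Uniform estimates}
For $p>1$ put $\D_p=\int n^{p+\alpha-2}|\nabla n|^2$. Sobolev's inequality gives $\norm n_{3(p+\alpha)}^{p+\alpha}\le C\D_p$. Test the equation for $n$ with $n^{p-1}$; if $p<2$, use $(n+h)^{p-1}-h^{p-1}$ and let $h\to0$. When $p+2q-2-\alpha>0$, Young's inequality yields
\begin{equation}\label{Lp}
\sup_t\int n^p+\int_0^T\D_p\le C+C\iint n^{p+2q-2-\alpha}|\nabla c|^2 .
\end{equation}

The next lemma replaces the case analysis of \cite[Section 6]{CHKK}. Maximal regularity is a familiar tool in this setting; see \cite{CHKK,W3}.

\begin{lemma}\label{grad}
For $2\le r<\infty$,
\[
\norm u_{L^{2r}(Q_T)}^2+\norm{\nabla c}_{L^{2r}(Q_T)}^2\le C\big(1+\norm n_{L^r(Q_T)}\big).
\]
\end{lemma}

\begin{proof}
Let $l=\frac{2r}{r+1}$, so that $\norm n_l^2\le\norm n_1\norm n_r$. Duhamel's formula gives
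\[
\norm{u(t)}_{2r}\le C+C\int_0^t(t-s)^{-3/4}\norm{n(s)}_r^{1/2}\,ds ,
\]
and Young's convolution inequality gives the bound for $u$. Now apply \eqref{GN} and \eqref{max} to $c-e^{t\Delta}c_0$, which is bounded by \eqref{c}. With all norms taken over $Q_T$,
\[
\norm{\nabla c}_{2r}^2\le C\big(1+\norm n_r+\norm u_{2r}\norm{\nabla c}_{2r}\big).
\]
The bound for $\nabla c$ follows by Young's inequality.
\end{proof}

Set $p_0=1$ in case (i), and $p_0=\alpha-2q+3>1$ in case (ii). In both cases the hypothesis on $\alpha$ implies
\begin{equation}\label{cond}
2q-1<2\alpha+\tfrac23p_0 .
\end{equation}
The exponent $\alpha-2q+3$, and the use of $\int n|\nabla c|^2$ in the next proof, are taken from \cite{CHKK}.

\begin{lemma}\label{p0}
We have $\sup_t\norm n_{p_0}\le C$.
\end{lemma}

\begin{proof}
Case (i) is conservation of mass. In case (ii), put $s=p_0+\alpha>1$. Testing the equation for $c$ with $-\Delta c$ gives
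\[
\frac12\frac d{dt}\norm{\nabla c}_2^2+\norm{\Delta c}_2^2=-\sum_{i,j}\int\partial_ju_i\,\partial_ic\,\partial_jc+\int\kappa_\eps(c)\,n\,\Delta c .
\]
By \eqref{GN}, the first term on the right is at most $C\norm{\nabla u}_2\norm{\Delta c}_2$. In the second, write $n=\min\{n,k\}+(n-k)_+$ with $k\ge1$, and integrate by parts only in the latter piece:
\begin{align*}
\int\kappa_\eps(c)\,n\,\Delta c
&\le Ck^{1/2}\norm{\Delta c}_2-\kappa_0\int(n-k)_+|\nabla c|^2+C\int_{\{n>k\}}|\nabla n||\nabla c|\\
&\le Ck^{1/2}\norm{\Delta c}_2+\kappa_0k\norm{\nabla c}_2^2-\frac{\kappa_0}2\int n|\nabla c|^2+Ck^{1-s}\D_{p_0}.
\end{align*}
The energy inequality for $u$ gives $\iint|\nabla u|^2\le C+C\int_0^T\norm n_{6/5}^2$. Moreover,
\[
\norm n_{6/5}^2\le C\norm n_3^{1/2}\le C(1+\norm n_{3s})^{1/2}\le C(1+\D_{p_0}^{1/2}).
\]
Together with \eqref{c}, these estimates yield
\[
\iint n|\nabla c|^2\le Ck+Ck^{1-s}\int_0^T\D_{p_0}+C\int_0^T\D_{p_0}^{1/2}.
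\]
For $p=p_0$, the integral on the right of \eqref{Lp} is exactly $\iint n|\nabla c|^2$. For $k$ large, the terms containing $\D_{p_0}$ are absorbed into the left side of \eqref{Lp}.
\end{proof}

\begin{lemma}\label{bdd}
We have $\norm n_{L^\infty(Q_T)}\le C$.
\end{lemma}

\begin{proof}
Let $p$ be so large that $r:=p+2q-1-\alpha\ge2$. By H\"older's inequality and Lemma~\ref{grad}, the right side of \eqref{Lp} is at most $C+C\iint n^r$. Put $s=p+\alpha+\frac23p_0$. By Lemma~\ref{p0},
\[
\int n^s\le\norm n_{p_0}^{2p_0/3}\norm n_{3(p+\alpha)}^{p+\alpha}\le C\D_p .
\]
Condition \eqref{cond} says precisely that $r<s$, so $n^r\le hn^s+C_hn$ for every $h>0$. Taking $h$ small gives $\sup_t\norm n_p\le C$ for every $p<\infty$. By Lemma~\ref{grad}, the flux $\chi(c)f_\eps(n)\nabla c$ is then bounded in $L^{10}(Q_T)$.

We finish with the classical level set argument \cite[Chapter II]{LSU}. For $k\ge1+\norm{n_0}_\infty$, let $w=(n-k)_+$, $m(k)=|Q_T\cap\{n>k\}|$ and $y(k)=\iint w$. Testing with $w$ gives $\sup_t\norm w_2^2+\iint|\nabla w|^2\le Cm(k)^{4/5}$. By \eqref{GN},
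\[
y(k)\le\norm w_{L^{10/3}(Q_T)}\,m(k)^{7/10}\le Cm(k)^{11/10}=C(-y'(k))^{11/10}\quad\text{for a.e.\ }k.
\]
Thus $(y^{1/11})'\le-1/C$ while $y>0$. Since $y\le T\norm{n_0}_1$, it vanishes at some $k\le C$.
\end{proof}

\subsection{Conclusion}
For small $\eps$, Lemma~\ref{bdd} gives $f_\eps(n)=n^q$. By Lemma~\ref{grad}, \eqref{c} and Duhamel's formula for $u$, the terms $u\cdot\nabla c$, $\kappa_\eps(c)n$ and $\mathbb P(n\nabla\phi)$ are bounded in $L^m(Q_T)$ for all $2\le m<\infty$. Hence $c$ and $u$ are bounded in $L^\infty_tH^1_x\cap L^2_tH^2_x$. By \eqref{max}, the functions $c,\nabla c,u$ are uniformly H\"older continuous on $\R^3\times[\tau,T]$ for every $\tau>0$.

The function $n+\eps$ solves \eqref{PM} with $F=-nu-\chi(c)n^q\nabla c$, which is bounded in $L^1(Q_T)\cap L^{10}(Q_T)$. Apply Theorem~\ref{T1} with $p_1=p_2=10$, $\mu_-=0$ and $\mu_+$ independent of $\eps$. It shows that $n$ is also uniformly H\"older continuous on $\R^3\times[\tau,T]$.

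Three bounds in the definition of a weak solution remain. Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Testing with cutoffs of $\langle x\rangle$ gives
\[
\sup_t\int\langle x\rangle n\le C+C\iint(n+|F|)\le C.
\]
This also bounds $\int n|\log n|$, since $n|\log n|\le C\langle x\rangle n+Ce^{-\langle x\rangle/2}$ for bounded $n$. Finally, test with $\log(n+\eps)-\log\eps$. The contribution of $\log\eps$ vanishes by conservation of mass, and $|\int_0^n\log(s+\eps)\,ds|\le Cn+n|\log n|$. Therefore
\[
(1+\alpha)\iint(n+\eps)^{\alpha-1}|\nabla n|^2\le C-\iint\Big(\int_0^n\frac{s^q\,ds}{s+\eps}\Big)\nabla\cdot(\chi(c)\nabla c)\le C,
\]
because the inner integral is at most $Cn$.

By the Arzel\`a--Ascoli theorem, $n,c,\nabla c,u$ converge locally uniformly in $\R^3\times(0,T]$ along a sequence $\eps\to0$. The bounds above allow us to pass to the limit in \eqref{app}, including the initial conditions. The limit is a weak solution of \eqref{KS}.

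For the limit, $u\cdot\nabla c+\kappa(c)n$ and $n\nabla\phi$ are H\"older continuous on $\R^3\times[\tau,T]$. Since $n\nabla\phi\in L^\infty_tL^1_x$, interpolation shows that it is H\"older continuous in $t\in[\tau,T]$ with values in $L^2\cap C^{\beta'}$ for some $\beta'>0$. The same then holds for $\mathbb P(n\nabla\phi)$. Schauder's estimates give the H\"older continuity of $c_t,\nabla^2c,u_t,\nabla^2u$. \qed

\section{Appendix}

\subsection*{Proof of \eqref{EE}}
We use the standard convexity argument, as in \cite{AL}. By continuity we may assume that $t_1>-1$. For small $h>0$, convexity gives
\[
\eta(v(t))-\eta(v(t-h))\le z(t)\big(v(t)-v(t-h)\big).
\]
For a.e.\ $t$, the function $z(t)\varphi(t)$ belongs to $W^{1,2}_0(K_{3R})$. So \eqref{norm} yields
\[
\int\frac{\eta(v(t))-\eta(v(t-h))}h\,\varphi(t)\le-\int\Big(\frac1h\int_{t-h}^t(\nabla\Psi(v)+F)\,ds\Big)\cdot\nabla\big(z(t)\varphi(t)\big).
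\]
Integrate over $(t_1,t_2)$ and let $h\to0$. The time averages on the right converge in $L^2$. Since $v$ is continuous in time with values in $L^2$, the left side tends to $\int\eta(v)\varphi\,\big|_{t_1}^{t_2}-\iint\eta(v)\varphi_t$. \qed

\end{document}
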